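\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title[Injective approximations in exact categories]{Short proofs of the existence of injective approximations in exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify the proofs of two theorems of Cort\'es-Izurdiaga, Guil Asensio, Kalebo\u{g}az and Srivastava. To obtain enough injectives from a Baer criterion, we repair failures of injectivity one at a time, in any order, and show that this process has to stop. To obtain envelopes and hulls, we apply the pigeonhole principle once in a monoid of endomorphisms. The second argument does not require the category to be abelian, AB5 or well-powered.
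\end{abstract}

\maketitle

\section*{Introduction}

\noindent We give short proofs of the existence theorems for injective approximations in \cite{CGKS}. The main one is \cite[Theorem 4.4]{CGKS}. It says that an exact category has enough injectives if its inflations can be composed transfinitely and injectivity can be tested on a set of inflations with small domains. Its companion, \cite[Theorem 4.11]{CGKS}, turns an embedding in a relatively injective object into a minimal one, in a well-powered abelian category satisfying AB5.

The first theorem descends from the constructions of Baer \cite{Baer} and Grothendieck \cite{Tohoku}, which became Quillen's small object argument (see \cite[Theorem 2.1.14]{Hovey}). Saor\'in and \v{S}\v{t}ov\'i\v{c}ek brought that argument to exact categories \cite[Proposition 2.1]{SS}, and it remains the standard tool there; see \cite{Kelly} for recent uses. In the proofs known to us, each step of a chain solves \emph{all} extension problems posed by the preceding object. Such a step needs a transfinite construction of its own. One way is to push out a direct sum of inflations, after proving that direct sums exist and preserve inflations \cite[Lemma 1.4]{SS}. This is done in \cite{CGKS}, which also uses a lemma on sums of small objects. The other way is to well-order the problems and run a second chain inside each step, as for existentially closed models \cite[Section 8.2]{Hodges}.

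We show that this construction can be left out. It is enough for each step to solve \emph{one} unsolved problem, chosen arbitrarily, by a single pushout. No direct sums are formed and no list of problems is kept. The chain of pushouts and the use of smallness are still those of Baer, and attaching one cell at a time is a familiar informal description of the method \cite[Tag 04M7]{Kerodon}. Our point is that this description, taken literally, already gives a process that terminates. The reason is a standard closure argument on ordinals. We borrow it from the folklore puzzle of the transfinite train, which must become empty although only one passenger leaves at each station, and which is usually solved with Fodor's lemma.

For the second theorem the saving is larger. The proof in \cite{CGKS} follows Enochs \cite{Enochs} and Xu \cite[Section 2.2]{Xu} and builds three chains. The first stabilizes kernels, the second uses AB5 to make endomorphisms monic, and the third makes them epic. For the analogous theorem on covers in locally presentable categories, Positselski and Rosick\'y \cite[Theorem 2.7]{PR} use one chain, together with kernel pairs, presentability estimates and a bound on chains of subobjects. We use one chain and the pigeonhole principle. They yield an idempotent which generates a minimal left ideal of a monoid of endomorphisms, and its image is the envelope. The idea of obtaining envelopes from minimal idempotents comes from operator theory, where compactness supplies the idempotent; see Hamana \cite{Hamana}, Paulsen \cite{Paulsen} and especially Sinclair \cite{Sinclair}.

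Section 1 fixes the terminology. In Section 2 we prove the main theorem (Theorem \ref{t:injectives}). In Section 3 we prove its companion, for arbitrary categories (Theorem \ref{t:minimal}). Section 4 contains applications to preenvelopes, hulls and covers. No result of \cite{CGKS} is used in the proofs.

\section{Preliminaries}

\noindent The morphisms between any two objects are assumed to form a set. Categories are not assumed additive unless they are exact. We allow choices in a recursion over all ordinals, as does the proof of \cite[Lemma 4.10]{CGKS}. If one works with universes, this is the ordinary axiom of choice. In G\"odel--Bernays set theory it is global choice, which is conservative over ZFC \cite{Felgner}.

Our reference for exact categories is \cite{Buhler}; admissible monomorphisms are called \emph{inflations}. By the axioms, identities and composites of inflations are inflations, and the pushout of an inflation along any morphism exists and is an inflation.

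A morphism $g\colon K\to E$ \emph{extends along} $u\colon K\to H$ if $g=hu$ for some $h\colon H\to E$. For a class $\mathcal I$ of morphisms, $E$ is \emph{$\mathcal I$-injective} if this holds for all $u\colon K\to H$ in $\mathcal I$ and all $g\colon K\to E$. When $\mathcal I$ is the class of all inflations, $E$ is called \emph{injective}. An exact category has \emph{enough injectives} if every object admits an inflation into an injective one.

A \emph{well ordered system} is a direct system $(P_\alpha,f_{\beta\alpha})_{\alpha\le\beta<\lambda}$ indexed by a nonzero ordinal $\lambda$, where $f_{\beta\alpha}\colon P_\alpha\to P_\beta$. It is a \emph{$\lambda$-sequence} if $P_\gamma=\varinjlim_{\alpha<\gamma}P_\alpha$ at each limit ordinal $\gamma<\lambda$. The \emph{transfinite composition} of a $\lambda$-sequence is the morphism $P_0\to\varinjlim P_\alpha$.

\begin{defn}
Let $\kappa$ be an infinite regular cardinal. An object $K$ of an exact category is \emph{$\kappa$-small} if $\Hom(K,-)$ preserves the direct limit of every $\lambda$-sequence of inflations, whenever $\lambda$ is a cardinal with $\cf(\lambda)\geq\kappa$. It is \emph{small} if this holds for some $\kappa$.
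\end{defn}

The property persists when $\kappa$ is increased. We only use its consequence that each morphism $K\to\varinjlim P_\alpha$ factors through some $P_\alpha$.

\begin{defn}\label{d:closed}
A class $\mathcal I$ of morphisms is \emph{closed under well ordered limits} if, for every well ordered system $(P_\alpha)$ and every compatible family $u_\alpha\colon X\to P_\alpha$ of members of $\mathcal I$, the direct limit exists and the induced morphism $X\to\varinjlim P_\alpha$ belongs to $\mathcal I$.
\end{defn}

Only systems with constant domain $X$ occur here, so this condition follows from the closure condition on conflations assumed in \cite[Theorem 4.11]{CGKS}.

A morphism $v\colon X\to F$ is \emph{minimal} if every $a\in\End(F)$ with $av=v$ is invertible. For a class $\mathcal X$ of objects, $v$ is an \emph{$\mathcal X$-preenvelope} if $F\in\mathcal X$ and all morphisms from $X$ to objects of $\mathcal X$ extend along $v$. A minimal preenvelope is an \emph{envelope}. The dual notions are \emph{precover} and \emph{cover}. In an exact category, an \emph{injective hull} is an inflation $v\colon X\to F$, with $F$ injective, such that a morphism $f\colon F\to Z$ is an inflation whenever $fv$ is one.

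The following standard fact is needed in Section 3 only.

\begin{lem}\label{l:split}
Let $e\colon E\to E$ be an idempotent such that the system $E\xrightarrow{e}E\xrightarrow{e}\cdots$ has a direct limit $F$. Then there are $p\colon E\to F$ and $j\colon F\to E$ with $jp=e$ and $pj=1_F$.
\end{lem}

\begin{proof}
The structural morphisms satisfy $p_n=p_{n+2}e^2=p_{n+2}e=p_{n+1}$, so they all equal one morphism $p$, and $pe=p$. The constant cocone $e$ induces $j$ with $jp=e$. Then $pjp=p$, and the universal property gives $pj=1_F$.
\end{proof}

\section{Existence of enough injectives}

\noindent The following is \cite[Theorem 4.4]{CGKS}.

\begin{theorem}\label{t:injectives}
An exact category has enough injectives provided that:
\begin{enumerate}
\item every $\lambda$-sequence of inflations has a transfinite composition, which is again an inflation;
\item for some set $\mathcal H=\{u_i\colon K_i\to H_i\mid i\in I\}$ of inflations with small domains, all $\mathcal H$-injective objects are injective.
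\end{enumerate}
\end{theorem}

\begin{proof}
Given an object $M$, we build a chain of inflations $(P_\alpha,f_{\beta\alpha})$ with $P_0=M$. At limit ordinals we take direct limits, using (1). If $P_\alpha$ is $\mathcal H$-injective we stop, since then $f_{\alpha0}$ is an inflation of $M$ into an injective object. Otherwise we choose any $i\in I$ and any $g\colon K_i\to P_\alpha$ such that $g$ does not extend along $u_i$, and form the pushout
\[
\begin{tikzcd}[column sep=large]
K_i \arrow{r}{u_i} \arrow{d}[swap]{g} & H_i \arrow{d}\\
P_\alpha \arrow{r}{f_{\alpha+1,\alpha}} & P_{\alpha+1}.
\end{tikzcd}
\]

Suppose that we never stop. Call any pair $(i,\,g\colon K_i\to P_\alpha)$ a \emph{problem at $\alpha$}, and call it \emph{solved at} $\beta\geq\alpha$ if $f_{\beta\alpha}g$ extends along $u_i$. A solved problem stays solved. The problems at $\alpha$ form a set, so there is a cardinal $\alpha^*>\alpha$ such that every problem at $\alpha$ which is ever solved is solved at $\alpha^*$.

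Take an infinite regular cardinal $\kappa$ for which all the $K_i$ are $\kappa$-small. Put $\lambda_0=0$ and $\lambda_{\xi+1}=\lambda_\xi^*$, with suprema at limit ordinals. Then $\lambda=\lambda_\kappa$ is a cardinal of cofinality $\kappa$. Let $(i,g)$ be the problem that was chosen at $\lambda$. By smallness, $g=f_{\lambda\alpha}g'$ for some $g'\colon K_i\to P_\alpha$, where we may take $\alpha=\lambda_\xi$ with $\xi<\kappa$. The pushout shows that $(i,g')$ is solved at $\lambda+1$. Hence it is solved at $\alpha^*=\lambda_{\xi+1}<\lambda$, and so at $\lambda$. This says that $g$ extends along $u_i$, contrary to its choice.
\end{proof}

\begin{rem}\label{r:structure}
The termination argument does not use the assumption that $\mathcal H$-injective objects are injective. Without that assumption, every run of the process still ends with an inflation $M\to E$ in which $E$ is $\mathcal H$-injective. This inflation is a transfinite composition of pushouts of members of $\mathcal H$, so the additional information in \cite[Remark 4.5]{CGKS} is retained.
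\end{rem}

\begin{rem}
Unlike Quillen's construction, this one is not functorial and need not be finished at stage $\kappa$. For example, in abelian groups let $\mathcal H$ consist of the maps $n\colon\mathbb Z\to\mathbb Z$ with $n\geq1$, and let $\kappa=\omega$. Starting from $\mathbb Z$ and always dividing a generator by $2$, we reach $P_\omega=\mathbb Z[1/2]$, which is not injective. Neither property is part of Theorem \ref{t:injectives}.
\end{rem}

\section{Existence of envelopes and hulls}

\noindent An object is \emph{weakly terminal} if every object admits a morphism to it. Minimal approximations come from the next theorem, applied to a comma category.

\begin{theorem}\label{t:retract}
Let $\mathcal C$ be a category in which every well ordered system has a direct limit. Then each weakly terminal object $E$ has a retract $F$ all of whose endomorphisms are invertible.
\end{theorem}

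\begin{proof}
Let $S$ be the monoid $\End(E)$. For $h\in S$, the left ideal $Sh$ is \emph{minimal} if $Sx=Sh$ for all $x\in Sh$. In that case put $\sigma(h)=h$. Otherwise choose $\sigma(h)\in S$ with $h\notin S\sigma(h)h$.

Fix a cardinal $\lambda>|S\times S|$. We define recursively a direct system $(f_{\beta\alpha})_{\alpha\leq\beta\leq\lambda}$ all of whose objects are $E$. At successor steps let
\[
f_{\alpha+1,\alpha}=\sigma(f_{\alpha0}).
\]
At a limit ordinal $\gamma$, choose a morphism to $E$ from the direct limit of the system built so far. Its composites with the structural morphisms are the $f_{\gamma\alpha}$ for $\alpha<\gamma$.

By the pigeonhole principle there are $\alpha<\beta<\lambda$ with
\[
(f_{\alpha0},f_{\lambda\alpha})=(f_{\beta0},f_{\lambda\beta}).
\]
Call this pair $(h,c)$ and put $e=f_{\beta\alpha}$. Then
\[
eh=h,\qquad ce=c,\qquad e=f_{\beta,\alpha+1}\,\sigma(h).
\]
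The first and third equations give $h\in S\sigma(h)h$, so $Sh$ is minimal and $\sigma(h)=h$. Therefore $e$ and $c=ce$ lie in $Sh$, whence $Se=Sh=Sc$. Writing $e=tc$ with $t\in S$, we get
\[
e^2=tce=tc=e.
\]

By Lemma \ref{l:split} there are $p\colon E\to F$ and $j\colon F\to E$ with $jp=e$ and $pj=1_F$. Let $a\in\End(F)$. The element $jap=(jap)e$ lies in the minimal left ideal $Se$, so $e=s\,jap$ for some $s\in S$. Hence $1_F=pej=(psj)a$. Thus every element of the monoid $\End(F)$ has a left inverse, and $\End(F)$ is a group.
\end{proof}

When $\mathcal A$ is a well-powered AB5 abelian category and $\mathcal I$ consists of monomorphisms, the next result gives \cite[Theorem 4.11]{CGKS}.

\begin{theorem}\label{t:minimal}
Let $\mathcal A$ be any category and $\mathcal I$ a class of morphisms closed under well ordered limits. Let $u\colon X\to E$ belong to $\mathcal I$, with $E$ an $\mathcal I$-injective object. Then $\mathcal I$ contains a minimal morphism $v\colon X\to F$ with $F$ an $\mathcal I$-injective object.
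\end{theorem}

\begin{proof}
Let $\mathcal C$ be the full subcategory of the comma category $X\downarrow\mathcal A$ whose objects belong to $\mathcal I$. Well ordered systems in $\mathcal C$ have direct limits by Definition \ref{d:closed}, and $u$ is weakly terminal because $E$ is $\mathcal I$-injective. Theorem \ref{t:retract} gives a retract $v\colon X\to F$ of $u$ in $\mathcal C$ whose endomorphisms are invertible; that is, $v$ is minimal. The object $F$ is a retract of $E$, so it is $\mathcal I$-injective.
\end{proof}

For exact substructures of the abelian categories just mentioned, the following is \cite[Corollary 4.12]{CGKS}.

\begin{cor}\label{c:hull}
Let $\mathcal A$ be an exact category whose inflations are closed under well ordered limits. If $X$ admits an inflation into an injective object, then $X$ has an injective envelope, and this envelope is an injective hull.
\end{cor}

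\begin{proof}
Theorem \ref{t:minimal} gives a minimal inflation $v\colon X\to F$ with $F$ injective, and this is an injective envelope. Let $f\colon F\to Z$ be such that $fv$ is an inflation. By injectivity, $gfv=v$ for some $g\colon Z\to F$. By minimality $gf$ is invertible, so $f$ has a left inverse $r$.

All morphisms with domain $0$ are inflations, so every well ordered system in $\mathcal A$ has a direct limit. By Lemma \ref{l:split}, the idempotent $1_Z-fr$ splits through an object $C$. Thus $f$ is isomorphic to the inclusion $F\to F\oplus C$. This is an inflation, being a pushout of $0\to C$.
\end{proof}

\section{Applications}

\subsection{Approximations in exact categories}

The first application is \cite[Corollary 5.2]{CGKS}; compare \cite[Theorem 2.13]{SS}. It now requires no change of exact structure.

\begin{cor}
Assume condition {\rm(1)} of Theorem \ref{t:injectives}, and let $\mathcal H$ be a set of inflations with small domains. Then every object has a preenvelope in the class of $\mathcal H$-injective objects.
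\end{cor}

\begin{proof}
Take $M\to E$ as in Remark \ref{r:structure}. A morphism from $M$ to an $\mathcal H$-injective object extends recursively along the chain. At successor steps we use $\mathcal H$-injectivity and the universal property of the pushout, and at limit steps that of the direct limit.
\end{proof}

\begin{cor}
Let $\mathcal A$ be an exact category whose inflations are closed under well ordered limits and which satisfies condition {\rm(2)} of Theorem \ref{t:injectives}. Then every object of $\mathcal A$ has an injective hull.
\end{cor}

\begin{proof}
Condition (1) follows by applying Definition \ref{d:closed} to the inflations $P_0\to P_\alpha$ of a $\lambda$-sequence. Now combine Theorem \ref{t:injectives} and Corollary \ref{c:hull}.
\end{proof}

\subsection{Covers in arbitrary categories}

The last application is due to Enochs \cite{Enochs} for modules and to Positselski and Rosick\'y \cite[Theorem 2.7]{PR} for locally presentable categories, in both cases for classes closed under direct limits.

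\begin{cor}
Let $\mathcal X$ be a class of objects in any category $\mathcal A$. Suppose that each well ordered system of objects of $\mathcal X$ has a direct limit in $\mathcal A$, and that this limit lies in $\mathcal X$. Then every object $M$ with an $\mathcal X$-precover has an $\mathcal X$-cover.
\end{cor}

\begin{proof}
Let $\mathcal C$ be the full subcategory of $\mathcal A\downarrow M$ formed by the morphisms with domain in $\mathcal X$. Its well ordered systems have direct limits, and its weakly terminal objects are the $\mathcal X$-precovers of $M$. The retract given by Theorem \ref{t:retract} is again weakly terminal, so it is an $\mathcal X$-cover.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baer}
R.~Baer.
\newblock Abelian groups that are direct summands of every containing abelian group.
\newblock {\em Bull. Amer. Math. Soc.}, 46:800--806, 1940.

\bibitem{Buhler}
T.~B\"uhler.
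\newblock Exact categories.
\newblock {\em Expo. Math.}, 28(1):1--69, 2010.

\bibitem{CGKS}
M.~Cort\'es-Izurdiaga, P.~A. Guil~Asensio, B.~Kalebo\u{g}az, and A.~K. Srivastava.
\newblock Ziegler partial morphisms in additive exact categories.
\newblock arXiv:2003.04449, 2020.

\bibitem{Enochs}
E.~E. Enochs.
\newblock Injective and flat covers, envelopes and resolvents.
\newblock {\em Israel J. Math.}, 39:189--209, 1981.

\bibitem{Felgner}
U.~Felgner.
\newblock Comparison of the axioms of local and universal choice.
\newblock {\em Fund. Math.}, 71:43--62, 1971.

\bibitem{Tohoku}
A.~Grothendieck.
\newblock Sur quelques points d'alg\`ebre homologique.
\newblock {\em T\^ohoku Math. J. (2)}, 9:119--221, 1957.

\bibitem{Hamana}
M.~Hamana.
\newblock Injective envelopes of operator systems.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 15:773--785, 1979.

\bibitem{Hodges}
W.~Hodges.
\newblock {\em Model theory}.
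\newblock Cambridge University Press, Cambridge, 1993.

\bibitem{Hovey}
M.~Hovey.
\newblock {\em Model categories}, volume~63 of {\em Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, Providence, 1999.

\bibitem{Kelly}
J.~Kelly.
\newblock Proto-exact categories and injective Banach modules.
\newblock arXiv:2603.07840, 2026.

\bibitem{Kerodon}
J.~Lurie.
\newblock {\em Kerodon}.
\newblock \texttt{https://kerodon.net}.

\bibitem{Paulsen}
V.~I. Paulsen.
\newblock Weak expectations and the injective envelope.
\newblock arXiv:0807.2982, 2008.

\bibitem{PR}
L.~Positselski and J.~Rosick\'y.
\newblock Covers, envelopes, and cotorsion theories in locally presentable abelian categories and contramodule categories.
\newblock {\em J. Algebra}, 483:83--128, 2017.

\bibitem{SS}
M.~Saor\'in and J.~\v{S}\v{t}ov\'i\v{c}ek.
\newblock On exact categories and applications to triangulated adjoints and model structures.
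\newblock {\em Adv. Math.}, 228(2):968--1007, 2011.

\bibitem{Sinclair}
T.~Sinclair.
\newblock A short proof of the existence of the injective envelope of an operator space.
\newblock arXiv:2507.10931.

\bibitem{Xu}
J.~Xu.
\newblock {\em Flat covers of modules}, volume 1634 of {\em Lecture Notes in Mathematics}.
\newblock Springer-Verlag, Berlin, 1996.

\end{thebibliography}

\end{document}
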